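\documentclass[12pt]{article}

\usepackage{amsthm, amssymb}
\usepackage[fleqn]{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\title{A balancing method for \\recoloring degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two $k$-colorings of a graph $G$ are adjacent in the reconfiguration graph $R_k(G)$ when they disagree on a single vertex.
Cereceda conjectured that $R_{d+2}(G)$ has diameter $O(n^2)$ for every $d$-degenerate graph $G$ with $n$ vertices.
The first open case is $d=2$, where the best known bound was $O(n^3)$.
We use an argument from discrepancy theory to prove the bound $O(n^2\log n)$, which is optimal up to the logarithmic factor.
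More generally, for every $d\ge 2$ we lower the bound $O(n^{d+1})$ of Bousquet and Heinrich to $O(n^d\log n)$.
\end{abstract}

\section{Introduction}

How long does it take to turn one proper coloring of a graph into another when there is hardly a color to spare?
We study this question in the model where one step changes the color of one vertex and the coloring must remain proper throughout.
These are the moves of the Glauber dynamics, and the number of steps needed in the worst case gives a lower bound on its mixing time.
The surveys~\cite{He13,nishimura} describe the area in detail.

Formally, a \emph{$k$-coloring} of a graph $G$ assigns colors from $\{1,\ldots,k\}$ to the vertices so that the ends of each edge get distinct colors.
The \emph{reconfiguration graph} $R_k(G)$ has the $k$-colorings of $G$ as its vertices, and its edges join the colorings that disagree on precisely one vertex.
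The graph $G$ is \emph{$d$-degenerate} if its vertices can be ordered so that each of them is preceded by at most $d$ of its neighbors.
For such a graph, $R_k(G)$ is connected whenever $k\ge d+2$~\cite{CHJ08,DFFV}, and the clique $K_{d+1}$ shows that $d+1$ colors are not enough.
The central open problem is to determine the diameter at this threshold.

\begin{conjecture}[Cereceda~\cite{cereceda}]\label{conj:cereceda}
For every fixed $d$, if $G$ is a $d$-degenerate graph on $n$ vertices and $k\ge d+2$, then $R_k(G)$ has diameter $O(n^2)$.
\end{conjecture}

Bonamy et al.~\cite{BJLPP14} showed that the quadratic order is attained for $k=d+2$ by a path joined completely to a clique on $d-1$ vertices.

Much more is known when there are extra colors.
The diameter is $O(n^2)$ for $k\ge \frac32(d+1)$~\cite{BH} and $O(n)$ for $k\ge 2d+2$~\cite{BP}.
Dvo\v{r}\'ak and Feghali~\cite{DF} proved a linear bound for planar graphs with $10$ colors, and for triangle-free planar graphs with $7$ colors.
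There are also nearly linear bounds in terms of the maximum average degree~\cite{feghali,ZL}.
For $k=d+2$, the conjecture has been verified in some special classes, including chordal graphs~\cite{BJLPP14}, graphs of treewidth at most $d$~\cite{BB}, and $2$-degenerate subcubic graphs~\cite{FJP}.
The best bound that applies to all $d$-degenerate graphs is the following.

\begin{theorem}[{Bousquet and Heinrich~\cite[Theorem~1]{BH}}]\label{thm:BH}
There is a constant $C$ such that if $G$ is a $d$-degenerate graph on $n$ vertices and $k\ge d+2$, then $R_k(G)$ has diameter at most $(Cn)^{d+1}$.
\end{theorem}

In particular, Conjecture~\ref{conj:cereceda} holds for $d=1$. It is open for every $d\ge 2$; see~\cite{CWY} for a recent account.
Bousquet and Heinrich singled out the case $d=2$, in which their theorem leaves the exponent anywhere between $2$ and $3$.
We show that the exponent is $2$, as Cereceda predicted. All logarithms in this paper are to base two.

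\begin{theorem}\label{thm:main}
If $G$ is a $2$-degenerate graph on $n$ vertices, then $R_4(G)$ has diameter at most $n^2(6\log n+22)$.
\end{theorem}

The same argument lowers the exponent in Theorem~\ref{thm:BH} for all larger degeneracies.

\begin{theorem}\label{thm:general}
If $G$ is a $d$-degenerate graph on $n$ vertices, $d\ge 2$ and $k\ge d+2$, then $R_k(G)$ has diameter at most $(4n)^d(\log n+3)$.
\end{theorem}

These results do not settle Conjecture~\ref{conj:cereceda}: a logarithmic gap remains for $d=2$, and a polynomial one for $d\ge 3$.
We discuss both gaps at the end of the paper.

\section{The proof idea}

As in~\cite{BH,DF}, we work with lists.
A \emph{list assignment} $L$ gives each vertex $v$ a set $L(v)$ of colors, and an \emph{$L$-coloring} is a proper coloring in which every vertex has a color from its list.
Suppose the vertices of $G$ are linearly ordered. The \emph{parents} of a vertex $v$ are the neighbors that precede it, and $p(v)$ denotes their number.
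We say that $(G,L)$ is a \emph{$k$-instance} if all lists are contained in a given set of $k$ colors, the \emph{palette}, and
$$|L(v)|\ge p(v)+2\quad\text{for every $v\in V(G)$.}$$
Subgraphs always inherit the order of the vertices.

Two $L$-colorings are \emph{$t$-close} if one can be turned into the other by recoloring vertices one at a time, so that every intermediate coloring is an $L$-coloring and no vertex is recolored more than $t$ times.
This relation is symmetric. If $\alpha$ is $s$-close to $\beta$ and $\beta$ is $t$-close to $\gamma$, then $\alpha$ is $(s+t)$-close to $\gamma$.
We prove the following stronger form of our results.

\begin{theorem}\label{thm:list}
Let $k\ge 4$ and $n\ge 1$, and let
$$t_k(n)=2n(4n)^{k-4}(3\log n+11).$$
If $(G,L)$ is a $k$-instance with at most $n$ vertices, then any two $L$-colorings of $G$ are $t_k(n)$-close.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
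A suitably ordered $d$-degenerate graph with all lists equal to $\{1,\ldots,d+2\}$ is a $(d+2)$-instance.
Hence $R_{d+2}(G)$ has diameter at most $n\,t_{d+2}(n)$. For $d=2$, this is Theorem~\ref{thm:main}.

Additional colors are handled as in~\cite{BH}. Fix a $(d+2)$-coloring $\gamma$ of $G$, and let $\alpha$ be any $k$-coloring.
Let $X$ be the set of vertices whose color in $\alpha$ exceeds $d+2$.
By Theorem~\ref{thm:list}, we can recolor $G-X$ from $\alpha$ to $\gamma$ using only the colors $1,\ldots,d+2$, and this causes no conflict with $X$.
We then give each vertex of $X$ its color in $\gamma$.
Thus $\alpha$ is at distance at most $n\,t_{d+2}(n)$ from $\gamma$, and $R_k(G)$ has diameter at most
$$2n\,t_{d+2}(n)=\tfrac14(4n)^d(3\log n+11)\le (4n)^d(\log n+3),$$
as required.
\end{proof}

Our starting point is the method of Bousquet and Heinrich~\cite{BH}.
For each color $a$, there is a canonical independent set $K_a$ whose removal, together with the color $a$, turns a $k$-instance into a $(k-1)$-instance.
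A greedy coloring that prefers $a$ to all other colors uses $a$ exactly on $K_a$.
To make an arbitrary coloring greedy, we go through the vertices from the last to the first and keep the part already visited greedily colored.
When we arrive at a vertex of color $b$, we \emph{switch} the visited part to a greedy coloring that prefers $b$.
So the whole process consists of fewer than $n$ switches, and everything depends on the cost of one switch.

Suppose there are four colors and we want to switch from $a$ to $b$.
We first keep the color $a$ on $K_a$ and recolor $G-K_a$, until we reach a coloring in which $K_b$ can take the color $b$.
Then we keep the color $b$ on $K_b$ and recolor $G-K_b$.
Both $G-K_a$ and $G-K_b$ are forests with three available colors.
Recoloring a forest is cheap unless the colors wind many times around the cycle $\mathbb{Z}_3$ along some path, as they do in the pattern $012012\ldots$; in that case it may take quadratically many steps.
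This is the source of the cubic bound.

It is easy to choose the intermediate coloring so that there is no winding in $G-K_a$, but the choice may create a lot of winding in $G-K_b$.
The forests overlap in a complicated way, and we have to control both with one coloring.

The key is that their common part $H=G-(K_a\cup K_b)$ can be colored with the two remaining colors.
Each relevant component of $H$ has two such colorings, which we regard as the signs $+1$ and $-1$.
When a path of either forest crosses the component, its winding changes either by zero or by this sign, according to the parity of the crossing.
We are thus asked to choose signs that are balanced along the root paths of two forests at once.
This discrepancy problem has a solution with logarithmic error, which yields a switch with $O(n\log n)$ steps.

\section{Preliminaries}

Let $(G,L)$ be a $k$-instance and let $a$ be a color of its palette.
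We build a set $K_a$ by going through the vertices in order: a vertex $v$ is added to $K_a$ if and only if $a\in L(v)$ and no parent of $v$ is in $K_a$.
The set $K_a$ is independent. Let $G_a=G-K_a$, and let $L_a(v)=L(v)\setminus\{a\}$ for $v\in V(G_a)$.
Adapting the terminology of~\cite{BH}, we call an $L$-coloring \emph{$a$-full} if its set of vertices of color $a$ is exactly $K_a$.

\begin{observation}\label{obs:full}
The pair $(G_a,L_a)$ is a $(k-1)$-instance.
If two $a$-full colorings of $G$ restrict to $t$-close $L_a$-colorings of $G_a$, then they are $t$-close.
\end{observation}
\begin{proof}
A vertex of $G_a$ whose list loses the color $a$ has a parent in $K_a$, and so it also loses a parent.
The recolorings in $G_a$ never use $a$, and hence they remain valid when $K_a$ is present with the color $a$.
\end{proof}

A \emph{preference} is a linear order of the palette.
The corresponding \emph{greedy coloring} is obtained by going through the vertices in order and giving each vertex the first color of its list that appears on none of its parents.

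\begin{observation}\label{obs:greedy}
The greedy coloring for a preference with first color $a$ and last color $b$ is $a$-full and does not use $b$.
\end{observation}
\begin{proof}
A vertex receives $a$ exactly when $a$ is in its list and no parent has received $a$, which is the rule defining $K_a$.
Every vertex has at least two colors to choose from, and so it never takes the last color.
\end{proof}

Next, consider a $3$-instance $(F,L)$. Each vertex has at most one parent, and so $F$ is a forest.
We regard the vertices without a parent as its roots.
The list of every other vertex is the whole palette, while the list of a root may have only two colors.

Identify the palette with $\mathbb{Z}_3$, and let $\alpha$ be an $L$-coloring.
The \emph{step} from a vertex $u$ to a neighbor $v$ is the number in $\{-1,1\}$ congruent to $\alpha(v)-\alpha(u)$ modulo $3$.
The \emph{height} $h_\alpha(v)$ is the sum of the steps along the path from the root of the component of $v$ to $v$.
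On a path that uses only two colors, the steps alternate in sign, and so their sum has absolute value at most one.

Heights are a standard tool for recoloring with three colors~\cite{CHJ11,JKKPP}.
We prove the version that we need, since the lists of the roots have to be respected.

\begin{lemma}\label{lemma:height}
Let $\alpha$ and $\beta$ be $L$-colorings of a $3$-instance $(F,L)$.
If $|h_\alpha(v)-h_\beta(v)|\le t$ for every vertex $v$, then $\alpha$ and $\beta$ are $(t/2+1)$-close.
\end{lemma}
\begin{proof}
We can assume that $F$ is a tree with root $r$.
Choose an integer $z$ and $e\in\{-2,0,2\}$ such that $z\equiv\alpha(r)$ and $z+e\equiv\beta(r)$ modulo $3$, and let
$$A(v)=z+h_\alpha(v)\quad\text{and}\quad B(v)=z+e+h_\beta(v).$$
Modulo $3$, these functions are $\alpha$ and $\beta$. Each of them changes by exactly one along every edge.
Moreover, $A(v)-B(v)$ is even and has absolute value at most $t+2$.

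Suppose $A(v)>B(v)$ for some vertex $v$, and choose such a vertex with $A(v)$ maximum.
If a neighbor $u$ had $A(u)=A(v)+1$, then $A(u)\ge B(v)+3>B(u)$, contrary to the choice of $v$.
Hence all neighbors $u$ have $A(u)=A(v)-1$, and we decrease $A(v)$ by two.
If instead $A\le B$ everywhere and $A\neq B$, we choose a vertex with $A(v)<B(v)$ and $A(v)$ minimum.
Symmetrically, all its neighbors $u$ have $A(u)=A(v)+1$, and we increase $A(v)$ by two.

In both cases, $A$ still changes by exactly one along every edge, and so it still reduces to a proper coloring modulo $3$.
We repeat until $A=B$. Each recoloring of $v$ decreases $|A(v)-B(v)|$ by two, and thus $v$ is recolored at most $t/2+1$ times.
The root is recolored at most once, directly from $\alpha(r)$ to $\beta(r)$. Therefore all intermediate colorings are $L$-colorings.
\end{proof}

\section{Balancing two forests}

A \emph{root path} of a rooted forest is a path from a root to any vertex of its component, possibly the root itself.
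The following lemma combines two known ideas: the pairing argument showing that two permutations have bounded discrepancy (see Spencer~\cite{spencer}), and the heavy path decomposition of Sleator and Tarjan~\cite{ST}.

\begin{lemma}\label{lemma:balance}
Let $F_1$ and $F_2$ be rooted forests on the same set $X$ of at most $n$ vertices, where $n\ge 1$.
There is a function $\sigma:X\to\{-1,1\}$ such that every root path $P$ of $F_1$ or $F_2$ satisfies
$$\Bigl|\sum_{x\in V(P)}\sigma(x)\Bigr|\le 1+\log n.$$
\end{lemma}
\begin{proof}
Consider $i\in\{1,2\}$. For each vertex of $F_i$ that has a child, select one child whose subtree is largest, and call the edge to this child \emph{heavy}.
The heavy edges partition $X$ into \emph{heavy paths}, some of which may be single vertices.
On each heavy path, starting from the end nearest to the root, pair the first vertex with the second, the third with the fourth, and so on.
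These pairs form a matching $M_i$ on $X$.

Every cycle in $M_1\cup M_2$ alternates between the two matchings, and so $M_1\cup M_2$ is bipartite.
Choose $\sigma$ so that the two vertices of every pair have opposite signs.
Then the sum of $\sigma$ over any initial segment of a heavy path, in either forest, has absolute value at most one.

When we descend along an edge that is not heavy, the size of the subtree is at least halved.
Hence a root path contains at most $\log n$ such edges.
Deleting them splits it into at most $1+\log n$ initial segments of heavy paths, and the bound follows.
\end{proof}

\section{Switching with four colors}

We now come to the main step of the proof.

\begin{theorem}\label{thm:switch}
Let $n\ge 1$. Any two greedy colorings of a $4$-instance with at most $n$ vertices are $(3\log n+11)$-close.
\end{theorem}

We first treat a pair of distinct colors.
Until the end of Lemma~\ref{lemma:middle}, let $(G,L)$ be a $4$-instance with at most $n$ vertices and with palette $\{a,b,1,2\}$.
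By Observation~\ref{obs:full}, both $(G_a,L_a)$ and $(G_b,L_b)$ are $3$-instances, and so $G_a$ and $G_b$ are rooted forests.
We identify their palettes $\{b,1,2\}$ and $\{a,1,2\}$ with $\mathbb{Z}_3$ by letting $b$ and $a$, respectively, stand for $0$.

Let $H=G-(K_a\cup K_b)$. This is an induced subgraph of both forests.
Each component $T$ of $H$ is a tree with a unique vertex that has no parent in $T$, which we denote by $r(T)$.
We say that $T$ is \emph{free} if $\{1,2\}\subseteq L(r(T))$, and we let $X$ be the set of free components.

\begin{lemma}\label{lemma:components}
Let $T$ be a component of $H$.
\begin{itemize}
\item[(a)] The list of $r(T)$ contains $1$ or $2$, and each such color extends to an $L$-coloring of $T$ using only the colors $1$ and $2$.
\item[(b)] If $r(T)$ has a parent in $G_a$ or in $G_b$, then $T$ is free.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose $L(r(T))\subseteq\{a,b\}$. Since $|L(r(T))|\ge p(r(T))+2$, this list equals $\{a,b\}$ and $r(T)$ has no parents in $G$.
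But then $r(T)\in K_a$, a contradiction.

In a $3$-instance, the list of a vertex with a parent is the whole palette.
Hence every vertex of $G_a$ with a parent in $G_a$ has both $1$ and $2$ in its list, and the same holds for $G_b$.
This proves (b). It also applies to all vertices of $T$ other than $r(T)$, and since $T$ is a tree, (a) follows.
\end{proof}

We next record how the root paths of $G_a$ cross the components of $H$.
For $v\in V(G_a)$, let $P(v)$ be the root path of $G_a$ ending in $v$.
A \emph{run} of $P(v)$ is a maximal subpath contained in $H$. It is \emph{closed} if it contains neither end of $P(v)$.
The vertices of $P(v)$ outside $H$ lie in the independent set $K_b$.
Thus any two of them that are successive along $P(v)$ are separated by exactly one run, and these are precisely the closed runs.

Every run lies in a component $T$ of $H$ and starts at $r(T)$.
Indeed, a parent in $H$ of its first vertex would be the unique parent of that vertex in $G_a$, and so would extend the run.
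If the run is closed, then $r(T)$ has a parent in $G_a$, and $T$ is free by Lemma~\ref{lemma:components}(b).
Let $S_a(v)$ be the sequence of the components that contain the closed runs of $P(v)$ with an \emph{even} number of vertices, listed in their order along $P(v)$.
Its terms are distinct elements of $X$.

\begin{lemma}\label{lemma:forest}
There is a rooted forest $F_a$ with vertex set $X$ such that, for every $v\in V(G_a)$, the sequence $S_a(v)$ is empty or is a root path of $F_a$.
\end{lemma}
\begin{proof}
Let $T\in X$ be a root of $F_a$ if $S_a(r(T))$ is empty, and otherwise make $T$ a child of the last term $T'$ of $S_a(r(T))$.
In the latter case, $r(T')$ precedes $r(T)$ in the order of $G$. Hence $F_a$ is a rooted forest.

We prove the claim by induction on the length of $S_a(v)$. Suppose this sequence is nonempty, and let $T$ be its last term.
The path $P(r(T))$ is an initial segment of $P(v)$, and its closed runs are exactly the closed runs of $P(v)$ that come before $r(T)$.
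Therefore $S_a(v)$ consists of $S_a(r(T))$ followed by $T$.
If $S_a(r(T))$ is empty, then $T$ is a root.
Otherwise, by induction, $S_a(r(T))$ is a root path of $F_a$, and $T$ is a child of its last term.
\end{proof}

Exchanging the roles of $a$ and $b$, we obtain sequences $S_b(v)$ for $v\in V(G_b)$ and a rooted forest $F_b$ on the same set $X$.
We can now construct the colorings used in the middle of a switch.

\begin{lemma}\label{lemma:middle}
There exist an $a$-full $L$-coloring $\chi_a$ and a $b$-full $L$-coloring $\chi_b$ of $G$ that are $1$-close,
such that all heights of $\chi_a$ in $G_a$ and all heights of $\chi_b$ in $G_b$ have absolute value at most $3\log n+7$.
\end{lemma}
\begin{proof}
Let $\sigma:X\to\{-1,1\}$ be given by Lemma~\ref{lemma:balance} for the forests $F_a$ and $F_b$.
By Lemma~\ref{lemma:components}(a), there is an $L$-coloring $\chi$ of $H$ with the colors $1$ and $2$ such that
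$$\chi(r(T))\equiv\sigma(T)\pmod 3\quad\text{for every $T\in X$.}$$
Extend $\chi$ to $\chi_a$ by using $a$ on $K_a$ and $b$ on $K_b\setminus K_a$.
Extend it to $\chi_b$ by using $b$ on $K_b$ and $a$ on $K_a\setminus K_b$.
Since $K_a$ and $K_b$ are independent, these are $L$-colorings, and they are $a$-full and $b$-full, respectively.

The two colorings differ only on $K_a\cap K_b$.
All neighbors of a vertex of this set lie in $H$, and so have the color $1$ or $2$.
We can therefore recolor the vertices of $K_a\cap K_b$ from $a$ to $b$ in any order, which shows that $\chi_a$ and $\chi_b$ are $1$-close.

By symmetry, it remains to bound the height of a vertex $v\in V(G_a)$ in $\chi_a$.
If $P(v)$ avoids $K_b$, then it uses only two colors and the height has absolute value at most one. Suppose that $P(v)$ meets $K_b$.

Consider a closed run of $P(v)$ in a component $T$, and let $s=\sigma(T)$.
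The run starts at $r(T)$, and thus its colors in $\mathbb{Z}_3$ are $s,-s,s,\ldots$
The vertices just before and just after it have the color $0$.
The steps from $0$ to $s$, from $s$ to $-s$, and from $-s$ to $0$ all equal $s$, and the reverse steps equal $-s$.
If the run has an odd number of vertices, then the colors read $0,s,\ldots,s,0$, and the steps sum to $s+0-s=0$.
If it has an even number of vertices, then the colors read $0,s,\ldots,-s,0$, and the steps sum to $s+s+s=3s$.

Consequently, the steps between the first and the last vertex of $K_b$ on $P(v)$ sum to $3\sum_{T\in S_a(v)}\sigma(T)$.
The part of $P(v)$ up to its first vertex in $K_b$ is either trivial or consists of a path with two colors and one more edge.
Its steps thus have a sum of absolute value at most two. The same holds for the part starting at the last vertex in $K_b$.
By Lemma~\ref{lemma:forest} and the choice of $\sigma$, the height of $v$ has absolute value at most
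$$4+3\Bigl|\sum_{T\in S_a(v)}\sigma(T)\Bigr|\le 4+3(1+\log n)=3\log n+7,$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:switch}]
Let $\varphi$ and $\psi$ be the greedy colorings for two preferences, with first colors $a$ and $b$, respectively.
By Observation~\ref{obs:greedy}, the coloring $\varphi$ is $a$-full and uses at most two colors on $G_a$.
Its heights in $G_a$ therefore have absolute value at most one, however the palette of $G_a$ is identified with $\mathbb{Z}_3$.
Likewise, $\psi$ is $b$-full and its heights in $G_b$ have absolute value at most one.

If $a=b$, then $\varphi$ and $\psi$ are $2$-close by Lemma~\ref{lemma:height} and Observation~\ref{obs:full}.
Otherwise, name the other two colors $1$ and $2$, and let $\chi_a$ and $\chi_b$ be given by Lemma~\ref{lemma:middle}.
The heights of $\varphi$ and $\chi_a$ in $G_a$ differ by at most $3\log n+8$.
By Lemma~\ref{lemma:height} and Observation~\ref{obs:full}, these two colorings are $(\frac32\log n+5)$-close.
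The same holds for $\chi_b$ and $\psi$.
Since $\chi_a$ and $\chi_b$ are $1$-close, $\varphi$ and $\psi$ are $(3\log n+11)$-close.
\end{proof}

\section{From switches to arbitrary colorings}

To finish, we use Theorem~\ref{thm:switch} as the base case of the recursion of Bousquet and Heinrich~\cite{BH}.
The next two lemmas restate that recursion in terms of greedy colorings.

\begin{lemma}\label{lemma:vertices}
Let $n\ge 1$. Suppose that in every $k$-instance with at most $n$ vertices, any two greedy colorings are $s$-close.
Then in every such instance $(G,L)$, any two $L$-colorings are $(2n-1)s$-close.
\end{lemma}
\begin{proof}
It suffices to show that if $G$ has $m$ vertices, where $1\le m\le n$, then every $L$-coloring $\alpha$ is $(m-1)s$-close to a greedy coloring.
We use induction on $m$.
Let $v$ be the first vertex of $G$, and let $\pi$ be a preference whose first color is $\alpha(v)$.
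If $m=1$, then $\alpha$ is the greedy coloring for $\pi$.

Suppose $m\ge 2$. Obtain a list assignment $L'$ for $G-v$ by deleting $\alpha(v)$ from the lists of the neighbors of $v$.
Each of these neighbors loses a parent, and so $(G-v,L')$ is a $k$-instance.
By induction, the restriction of $\alpha$ to $G-v$ is $(m-2)s$-close to a greedy coloring of this instance.
By the hypothesis, that coloring is $s$-close to the greedy coloring of $(G-v,L')$ for $\pi$.

The definition of $L'$ ensures that all these recolorings are valid in $G$ while $v$ keeps the color $\alpha(v)$.
The resulting coloring of $G$ is the greedy coloring of $(G,L)$ for $\pi$, since that procedure gives $v$ the color $\alpha(v)$ and then makes the same choices as in $(G-v,L')$.
\end{proof}

\begin{lemma}\label{lemma:colors}
Suppose that in every $(k-1)$-instance with at most $n$ vertices, any two colorings from the lists are $t$-close.
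Then in every $k$-instance with at most $n$ vertices, any two greedy colorings are $(2t+1)$-close.
\end{lemma}
\begin{proof}
Let $\varphi$ and $\psi$ be greedy colorings of a $k$-instance $(G,L)$ for preferences with first colors $a$ and $b$.
They are $a$-full and $b$-full, respectively. If $a=b$, then they are $t$-close by Observation~\ref{obs:full}.

Otherwise, let $\gamma$ be the greedy coloring for a preference with first color $b$ and last color $a$.
By Observation~\ref{obs:greedy}, $\gamma$ is $b$-full and does not use $a$.
Let $\gamma'$ be the $a$-full coloring that agrees with $\gamma$ on $G_a$.
By Observation~\ref{obs:full}, $\varphi$ is $t$-close to $\gamma'$ and $\gamma$ is $t$-close to $\psi$.
The colorings $\gamma'$ and $\gamma$ differ only on the independent set $K_a$, and so they are $1$-close.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
We use induction on $k$. For $k=4$, the claim follows from Theorem~\ref{thm:switch} and Lemma~\ref{lemma:vertices}, since $(2n-1)(3\log n+11)\le t_4(n)$.
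Suppose $k\ge 5$, and let $t=t_{k-1}(n)$; note that $t\ge n$.
By Lemmas~\ref{lemma:colors} and~\ref{lemma:vertices}, any two $L$-colorings are $(2n-1)(2t+1)$-close. Finally,
$$(2n-1)(2t+1)=4nt+2n-2t-1\le 4nt=t_k(n).$$
This completes the proof.
\end{proof}

The logarithm in Theorem~\ref{thm:main} comes only from Lemma~\ref{lemma:balance}, and it is tempting to look for a constant bound there.
No such bound exists.
Let $X_0$ consist of one vertex, which is a root of both forests.
Obtain $X_{j+1}$ from $X_j$ by adding, for each ordered pair $(u,w)$ of vertices of $X_j$, a new vertex that is a child of $u$ in $F_1$ and a child of $w$ in $F_2$.
Given any signs, let $\Sigma_i(x)$ be their sum over the root path of $F_i$ ending in $x$, and let
$$D_j=\max_{x\in X_j}\Sigma_1(x)-\min_{x\in X_j}\Sigma_2(x).$$
Consider the new vertex added for a pair that attains this maximum and this minimum.
If its sign is positive, the maximum increases, and if it is negative, the minimum decreases.
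Hence $D_{j+1}\ge D_j+1$, and some root path in $X_j$ has a sum of absolute value at least $j/2$.
Since $|X_j|<2^{2^j}$, the bound in Lemma~\ref{lemma:balance} cannot be improved beyond the order $\log\log n$.
We expect that removing the logarithm altogether will require a switch in which the sets $K_a$ and $K_b$ are allowed to move more freely.

For $d\ge 3$, the switch is again the only obstacle.
The proof of Lemma~\ref{lemma:vertices} works just as well if we count the total number of recolorings.
A positive answer to the following question would therefore prove Conjecture~\ref{conj:cereceda}.

\begin{question}
Is it true for every fixed $k$ that any two greedy colorings of a $k$-instance with $n$ vertices can be transformed into each other by $O(n)$ recolorings?
\end{question}

Even a bound of $n^{1+o(1)}$ would determine the exponent in Conjecture~\ref{conj:cereceda} for every $d$.
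Theorem~\ref{thm:switch} gives such a bound for $k=4$.
For $k=5$, the graphs $G_a$ and $G_b$ need not be forests, and we know of no substitute for integer heights that can be balanced in both of them at once.

\end{document}
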